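\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{tabularx}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\Order}{\mathrm{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\Rank}{\textsc{Ranking}}
\newcommand{\Cat}{\textsc{Category}}
\newcommand{\Serve}{\textsc{Serve}}
\newcommand{\Fill}{\textsc{Fill}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{One Replacement Suffices: The Advice Complexity of\\ Online Bipartite Matching with Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An online algorithm can maintain a maximum bipartite matching under $n$ vertex arrivals if it is told
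enough about the future, or if it may revise the past. Either resource is expensive alone: the
algorithm needs $\Theta(n\log n)$ advice bits, or it must replace the partners of earlier vertices
$\Omega(n\log n)$ times. We show that together they are exponentially cheaper per vertex.

We give a polynomial-time algorithm that holds a maximum matching at all times, reads
$\Order(n\log\log n)$ advice bits, and changes the partner of each online vertex \emph{at most once}.
This is optimal in a strong sense: $\Omega(n\log\log n)$ bits are necessary even with
$0.49\log\log n$ replacements per vertex on average.

More generally, we determine the advice complexity of maintaining a $(1-\eps)$-approximation for every
small $\eps\ge 0$ and every constant number $\rho$ of replacements per vertex. With
$\lambda=\min\{n,1/\eps\}$, it is $(1-\rho)\,n\log\lambda\pm\Order(n\log\log\lambda)$ if $\rho<1$, and
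$\Theta(n\log\log\lambda)$ if $\rho\ge1$.
\end{abstract}

\section{Introduction}

\paragraph*{Online Bipartite Matching}
In online maximum bipartite matching (\textsc{MBM}), the side $B$ of a graph $G=(A,B,E)$ is known, and
an adversary reveals the $n$ vertices of $A$ one by one, each with its edges. In the classical model, a
vertex receives its partner on arrival and keeps it. The best competitive ratio is then $\frac12$ for
deterministic algorithms and $1-\frac1e$ for randomized ones. The latter is attained by the \Rank{}
algorithm of Karp, Vazirani and Vazirani~\cite{kvv90}. To approach the optimum, one has to weaken either
the algorithm's ignorance of the future or the finality of its decisions.

\paragraph*{Online Algorithms with Advice}
Advice complexity measures the first relaxation: an oracle sees the input and writes a string, and we
count the bits that the algorithm reads~\cite{bkkkm09,efkr11}. Miyazaki~\cite{m14} showed that a maximum
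matching takes $\Theta(n\log n)$ bits. D\"urr, Konrad and Renault~\cite{dkr16} studied how much advice each
competitive ratio requires. For the ratio $1-\eps$ they proved a lower bound of
$\Omega(n\log\frac1\eps)$ and an upper bound of $\Order(n/\eps^5)$. Chowdhury~\cite{c26} recently
obtained the bound $n\log\frac1\eps\pm\Order(n)$ for so-called decreasing instances, in a budgeted model
that includes \textsc{MBM}. At the other end of the scale, $(1\pm o(1))\log\log n$ bits are necessary and
sufficient to beat $\frac12$~\cite{pb16,bnw23}, and $o(n)$ bits do not suffice to beat
$1-\frac1e$~\cite{m16}.

\paragraph*{Online Algorithms with Replacements}
The second relaxation was introduced for \textsc{MBM} by Grove, Kao, Krishnan and Vitter~\cite{gkkv95}.
The algorithm must hold a maximum matching after every arrival, and it pays for each \emph{replacement},
that is, each change in the partner of an earlier vertex. Grove et al.\ proved that $\Omega(n\log n)$
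replacements are necessary. This many suffice in random arrival order~\cite{cdkl09}, and Bernstein, Holm
and Rotenberg~\cite{bhr19} showed that $\Order(n\log^2n)$ suffice in every order. Work on constant
budgets of recourse has accordingly aimed at approximate matchings; see for example~\cite{adj18,ls26}.

\paragraph*{Our Objective}
Both routes to an optimal matching thus cost at least a logarithmic amount per vertex. We ask how much
information about the future is needed when each decision may be corrected a constant number of times.
Advice has been combined with revocable decisions for other problems~\cite{kkkk16}, but we know of no such
result for \textsc{MBM}. For maximum matchings and any constant budget, the best previous upper bound was
Miyazaki's, which makes no use of the budget. The difficulty is that the matching must be optimal
\emph{at all times}, so the corrections cannot be saved for the end.

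\paragraph*{Our Results}
Let $\adv(n,\eps,\rho)$ be the number of advice bits needed to hold a $(1-\eps)$-approximate matching
after every arrival with at most $\rho n$ replacements in total. We allow $\eps=0$ and write
\[
 \lambda=\min\{n,1/\eps\}.
\]
Throughout, $\lambda$ exceeds a sufficiently large constant, $o(1)$ refers to $\lambda\to\infty$, and
logarithms are binary. Our main result is the following pair of bounds.
\begin{enumerate}
 \item $\Order(n\log\log\lambda)$ bits suffice, even if no vertex may be replaced more than once
 (Theorem~\ref{thm:upper}). The algorithm and the oracle run in polynomial time.
 \item $\Omega(n\log\log\lambda)$ bits are necessary, even if $\rho=\alpha\log\log\lambda$ for any fixed
 $\alpha<\frac12$ (Theorem~\ref{thm:lower}). This also holds for randomized algorithms.
\end{enumerate}
So the first replacement reduces the advice per vertex exponentially, and any constant number of further
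replacements saves only a constant factor. In particular, if a bit and a replacement each cost one unit,
then maintaining a maximum matching costs exactly $\Theta(n\log\log n)$. The remaining constant budgets are
settled by combining the first result with known methods.
\begin{enumerate}
 \setcounter{enumi}{2}
 \item For $0\le\rho\le1$, we have
 $\adv(n,\eps,\rho)=(1-\rho)\,n\log\lambda\pm\Order(n\log\log\lambda)$ (Theorem~\ref{thm:few}).
\end{enumerate}
Hence the drop takes place at exactly one replacement per vertex. Table~\ref{tab:results} collects the
bounds.

\begin{table}[ht]
\small
\begin{center}
\begin{tabularx}{\textwidth}{|lllX|}
\hline
Ratio & Replacements per vertex & Advice bits & Source\\
\hline
$1$ & $0$ & $\Theta(n\log n)$ & \cite{m14}\\
$1$ & constant $\rho<1$ & $(1-\rho\pm o(1))\,n\log n$ & Theorem~\ref{thm:few}\\
$1$ & $1\le\rho\le0.49\log\log n$ & $\Theta(n\log\log n)$ & Theorems~\ref{thm:upper}, \ref{thm:lower}\\
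$1$ & $\Omega(\log n)$ and $\Order(\log^2n)$ & $0$ & \cite{gkkv95,bhr19}\\
\hline
$1-\eps$ & $0$ & $\Omega(n\log\frac1\eps)$ and $\Order(n/\eps^5)$ & \cite{dkr16}\\
$1-\eps$ & constant $\rho<1$ & $(1-\rho\pm o(1))\,n\log\frac1\eps$ & Theorem~\ref{thm:few}\\
$1-\eps$ & $1\le\rho\le0.49\log\log\frac1\eps$ & $\Theta(n\log\log\frac1\eps)$ &
 Theorems~\ref{thm:upper}, \ref{thm:lower}\\
\hline
\end{tabularx}
\caption{Advice against replacements. The lower half assumes $\eps\ge1/n$.\label{tab:results}}
\end{center}
\end{table}

We do not determine the trade-off for $\rho\ge\frac12\log\log\lambda$, and we do not narrow the gap between
$\log n$ and $\log^2n$ for algorithms without advice.

\paragraph*{Techniques}
If the algorithm knows a set of $A$-vertices and the \emph{set} of their optimal partners, it can match
the two for good without being told the pairing. We partition $A$ into such sets, one for each node of a
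binary tree of time windows. The partition has two properties. First, the partners of a set can be
recognized from the depth of its node alone, and a depth takes about $\log\log\lambda$ bits. Second, until
a set is matched for good, it expands into vertices that nobody else needs yet. Temporary partners can then
be found by a \Cat{} algorithm in the sense of~\cite{dkr16}, with $\Order(\log^3\lambda)$ categories.

Three ingredients come from elsewhere. The categories are computed by the Gale--Shapley algorithm with
promotions, due to Kir\'aly~\cite{k11} for two levels and to Kavitha~\cite{k14} for many. Removing a set of
least expansion is the step behind the decompositions in~\cite{gkk12,bhr19}. Classifying requests by the
scale of their lifetime is familiar from load balancing of temporary tasks~\cite{akppw97}.

Our lower bound is a string guessing argument~\cite{efkr11,bhkkss14}, as is that of~\cite{dkr16}. A
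vertex with $K$ neighbours can be made to guess $\log K$ bits by blocking half of its remaining neighbours
again and again. Blocking them directly takes $K-1$ further vertices, which destroys the bound per vertex.
We therefore block them recursively, by vertices that have to guess as well.

\paragraph*{Outline}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:upper} gives the algorithm and
Section~\ref{sec:lower} the matching lower bound. Section~\ref{sec:few} treats budgets below one
replacement per vertex.

\section{Preliminaries}\label{sec:prelim}

The input is a graph $G=(A,B,E)$, where $A=[n]$ is numbered in arrival order. We assume
$n\le|B|=\Order(n)$. Let $G_t=G[[t]\cup B]$, and let $\mu(G_t)$ be the size of its maximum matchings. We
write $\Gamma(S)$ for the neighbourhood of a set $S$. For a matching $M$, the partner of $x$ is $M(x)$, with
$M(x)=\bot$ if there is none, and $M(S)$ is the set of partners of $S$. The binary entropy function is $H$.

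\paragraph*{Advice and Replacements}
After the arrival of vertex $t$, an online algorithm outputs a matching $M_t$ of $G_t$. A vertex $a<t$ is
\emph{replaced} at time $t$ if $M_t(a)\ne M_{t-1}(a)$. Matching a vertex late therefore counts as a
replacement, and so does unmatching it.

\begin{definition}
An \emph{$(\eps,\rho)$-algorithm} is a deterministic online algorithm with advice that, on every input,
satisfies $|M_t|\ge(1-\eps)\mu(G_t)$ for all $t$ and makes at most $\rho n$ replacements. The least
worst-case number of advice bits read by such an algorithm is $\adv(n,\eps,\rho)$.
\end{definition}

We use the tape model~\cite{bkkkm09}, in which advice may be read at any time. Fixing the advice of an
algorithm that reads at most $\beta$ bits gives one of at most $2^\beta$ algorithms without advice. We let
the algorithm know $n$, $\eps$ and $\rho$. Our upper bounds use only $\Order(\log n)$ bits of this
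knowledge.

\paragraph*{Category Algorithms}
Given $c:B\to[k]$, the algorithm $\Cat(c)$ matches each arriving vertex to the free neighbour $b$ for which
the pair $(c(b),b)$ is lexicographically smallest, if it has a free neighbour~\cite{dkr16}. It makes no
replacements. Deleting the $B$-vertices that it leaves unmatched does not change its run.

\paragraph*{Reduction to Perfect Matchings}
A \emph{piece of size $N$} is an input with $N$ vertices on each side that has a perfect matching. An
algorithm \emph{handles} the piece if each of its outputs leaves at most $N/(2\lambda)$ of the arrived
vertices unmatched.

Call $t\in A$ \emph{essential} if $\mu(G_t)>\mu(G_{t-1})$. An online algorithm can test this without
advice. Some matching $M^*$ covers all essential vertices. Indeed, suppose a maximum matching of $G_{t-1}$
covers the essential vertices before $t$, and $t$ is essential. Then it has an augmenting path in $G_t$.
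This path must start at $t$, and augmenting keeps all covered vertices covered.

\begin{lemma}\label{lem:reduce}
Colour the essential vertices arbitrarily with two colours. With $\Order(n)$ advice bits, an online
algorithm can distribute them among vertex-disjoint monochromatic pieces whose $B$-sides it knows from the
start. If it handles every piece, then $|M_t|\ge(1-\eps)\mu(G_t)$ for all $t$.
\end{lemma}

\begin{proof}
Number the essential vertices from $1$ in arrival order. Block $i$ consists of those with numbers in
$[2^i,2^{i+1})$. Let $h$ be the index of the last block. The vertices of one block and one colour, together
with their $M^*$-partners, form a piece. The advice marks the $B$-vertices covered by $M^*$ and gives the
colour of the piece of every covered vertex. For a $B$-vertex in block $i$, it also gives $h-i$ in unary.
The unary codes take at most $\sum_{i\le h}2^i(h-i+1)\le4n$ bits.

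If $\lambda=n$, then $N/(2\lambda)<1$ for every piece, so all arrived essential vertices are matched.
Otherwise $\lambda=1/\eps$. At time $t$, exactly $\mu(G_t)$ essential vertices have arrived, and their blocks
have total size at most $2\mu(G_t)$. So at most $\eps\mu(G_t)$ of them are unmatched.
\end{proof}

\section{Advice Algorithm with One Replacement per Vertex}\label{sec:upper}

\subsection{Categories for Expanding Graphs}

We first show that few categories suffice when Hall's condition holds with slack.

\begin{lemma}\label{lem:cat}
Let $\eta\ge0$, and let $k\ge1$ be an integer. Consider a bipartite graph with online side $P$, offline
side $Q$ and a fixed arrival order, in which $|\Gamma(S)|\ge(1+\eta)|S|$ for all $S\subseteq P$. There is a
function $c:Q\to[k]$ such that $\Cat(c)$ leaves at most
\[
 |P|\Big/\sum_{i=0}^k(1+\eta)^i
\]
vertices of $P$ unmatched. It can be computed in time polynomial in $k$ and the size of the graph.
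\end{lemma}

\begin{proof}
We run a proposal process. Each $b\in Q$ has a list of proposals: first to all its neighbours, in arrival
order, with category $k$; then to all of them again with category $k-1$; and so on down to category $1$.
As long as some $b$ has no proposal being held and has not exhausted its list, it makes its next proposal.
Each $a\in P$ holds the proposal with the smallest pair (category, proposer) that it has received so far,
and rejects all others. At the end, the held proposals form a matching $M$. Let $c(b)$ be the category of
the last proposal of $b$, or $1$ if $b$ is isolated.

We show by induction on the arrivals that $\Cat(c)$ outputs $M$. Let $b\ne M(a)$ be a neighbour of $a$ that
is free when $a$ arrives. By induction, in $M$ the vertex $b$ is unmatched or matched to a later vertex. In
both cases $b$ proposed to $a$ with category $c(b)$ and was rejected at some point. So $M(a)$ exists and has
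a smaller pair than $b$. If $M(a)$ exists, it is free by induction. Hence $\Cat(c)$ gives $a$ the partner
$M(a)$, or no partner if $M(a)=\bot$.

For $0\le i\le k$, let $P_i$ be the set of vertices of $P$ that are unmatched or have a partner of category
larger than $k-i$. Then $P_0$ is the set of unmatched vertices and $P_k=P$. Let $i<k$, and let $b$ be
adjacent to some $a\in P_i$. The vertex $b$ never proposed to $a$ with category $k-i$, since $a$ would
otherwise hold a proposal of category at most $k-i$. So $b$ is matched and $c(b)\ge k-i$, which means that
$M(b)\in P_{i+1}\setminus P_0$. Therefore
\[
 |P_{i+1}|\ \ge\ |P_0|+|\Gamma(P_i)|\ \ge\ |P_0|+(1+\eta)|P_i| .
\]
Iterating gives $|P|\ge|P_0|\sum_{i=0}^k(1+\eta)^i$.
\end{proof}

\subsection{Decomposition into Time Windows}

Fix a piece of size $N$ with online side $[N]$, and a perfect matching $M^*$ of it. Neighbourhoods are now
taken within the piece. Put
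\[
 L=\lceil\log(4\lambda)\rceil,\qquad \eta=L^{-2},\qquad k=L^3 .
\]
Since $(1+\eta)^{1/\eta}\ge2$, we have $(1+\eta)^k\ge2^L$.

\paragraph*{Construction}
Take a complete binary tree of depth $L$. The left and right children of a node $v$ are $v0$ and $v1$, and
$T_v$ is the subtree rooted at $v$. The $i$th node from the left at depth $j$ has the \emph{window}
\[
 W_v=\{t\in[N]:(i-1)N/2^j<t\le iN/2^j\}.
\]
Windows may be empty. We define sets $U_v\subseteq W_v$ from the top down, starting with $[N]$ at the root.

Let $v$ be an internal node, and write $\Gamma_v(S)=\Gamma(S)\cap M^*(U_v)$. Choose a set
$S_v\subseteq U_v\cap W_{v0}$ that minimizes
\begin{equation}\label{eq:min}
 |\Gamma_v(S)|-(1+\eta)|S|
\end{equation}
over all $S\subseteq U_v\cap W_{v0}$. Split $U_v$ into the four sets
\begin{align*}
 U_{v0}&=S_v, &
 X_v&=\{a\in U_v\setminus S_v: M^*(a)\in\Gamma_v(S_v)\},\\
 U_{v1}&=(U_v\cap W_{v1})\setminus X_v, &
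 P_v&=(U_v\cap W_{v0})\setminus(S_v\cup X_v).
\end{align*}
Every vertex is adjacent to its $M^*$-partner, so
\begin{equation}\label{eq:closed}
 \Gamma_v(S_v)=M^*(S_v\cup X_v).
\end{equation}
We also define
\[
 Q_v=M^*(P_v\cup U_{v1})=M^*(U_v)\setminus\Gamma_v(S_v).
\]
For a leaf $v$, put $P_v=U_v$ and $X_v=\emptyset$. Each $U_v$ is then the disjoint union of the sets $P_w$
and $X_w$ with $w\in T_v$.

Let $X=\bigcup_vX_v$. The vertices of $X$ and of $M^*(X)$ are called \emph{exceptional}. The \emph{group} of
a node $v$ is $D_v=P_v$ if $v$ is internal, and $D_v=P_v\cup(X\cap W_v)$ if $v$ is a leaf. The groups
partition $[N]$, and $D_v\subseteq W_v$. We order the nodes by the in-order traversal: first $T_{v0}$, then
$v$, then $T_{v1}$.

\begin{lemma}\label{lem:decomp}
The decomposition has the following properties.
\begin{enumerate}
 \item $|X|\le N/L$.
 \item If $v$ is internal and $S\subseteq P_v$, then $|\Gamma(S)\cap Q_v|\ge(1+\eta)|S|$.
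 \item Every non-exceptional neighbour of $U_v$ lies in $M^*(U_v)$, or in $M^*(D_w)$ for a node $w$ that
 precedes all nodes of $T_v$.
 \item If $Q_v$ meets $M^*(D_w)$, then $w=v$ or $w\in T_{v1}$.
 \item If $Q_v$ meets $Q_w$ and $v\ne w$, then $w\in T_{v1}$ or $v\in T_{w1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Item 1.} The empty set has value $0$ in~\eqref{eq:min}, so $|\Gamma_v(S_v)|\le(1+\eta)|S_v|$.
By~\eqref{eq:closed}, this says $|X_v|\le\eta|S_v|$. At each of the $L$ internal depths the sets $S_v$ are
disjoint. Hence $|X|\le\eta LN=N/L$.

\emph{Item 2.} The set $S_v\cup S$ is a candidate in~\eqref{eq:min}, and $S$ is disjoint from $S_v$. By
minimality,
\[
 |\Gamma(S)\cap Q_v|=|\Gamma_v(S_v\cup S)|-|\Gamma_v(S_v)|\ge(1+\eta)|S| .
\]

\emph{Item 3.} The claim holds at the root. Assume it for an internal node $v$, and let $b$ be a
non-exceptional neighbour of $U_{v0}$ or of $U_{v1}$. If $b\notin M^*(U_v)$, the induction hypothesis
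provides a node that precedes all of $T_v$, and we are done. So let $b\in M^*(U_v)$. If $b$ is a neighbour of
$U_{v0}$, then~\eqref{eq:closed} gives $b\in M^*(U_{v0})$, which proves the claim for $v0$. For $v1$, note
that $M^*(b)$ lies in $U_{v1}$, in $P_v$, or in $P_w$ for some $w\in T_{v0}$. Both $v$ and the nodes of
$T_{v0}$ precede all of $T_{v1}$.

\emph{Item 4.} A vertex of $P_v$ is in the group $D_v$. A vertex of $U_{v1}$ either lies in $P_w$ for some
$w\in T_{v1}$, or is exceptional. In the second case it is in the group of the leaf whose window contains
it, and this leaf is in $T_{v1}$.

\emph{Item 5.} Let $b\in Q_v\cap Q_w$. Then $M^*(b)\in U_v\cap U_w$, so the two windows meet and one node,
say $v$, is an ancestor of the other. As $M^*(b)\in P_v\cup U_{v1}$, we have $M^*(b)\notin U_{v0}$. This
excludes $w\in T_{v0}$, and so $w\in T_{v1}$.
\end{proof}

\subsection{Algorithm With $\Order(n\log\log\lambda)$ Bits of Advice}

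\paragraph*{The Advice}
For each internal node $v$, the oracle applies Lemma~\ref{lem:cat} to the graph induced by $P_v\cup Q_v$.
Item~2 of Lemma~\ref{lem:decomp} allows this. Let $c_v$ be the resulting categories, and let $R_v$ be the
output of $\Cat(c_v)$ on that graph. Every $b\in Q_v$ covered by $R_v$ receives a \emph{ticket} from $v$. The
ticket states only the depth of $v$ and the category $c_v(b)$. The advice consists of:
\begin{itemize}
 \item for every node $v$ and every vertex of $D_v\cup M^*(D_v)$, the depth of $v$ (the \emph{label} of the
 vertex) and a bit that says whether the vertex is exceptional;
 \item for every exceptional $B$-vertex $b$, the leaf whose window contains $M^*(b)$ (the \emph{address} of
 $b$);
 \item for every $B$-vertex, the list of its tickets.
\end{itemize}
These data are written vertex by vertex, in order of identifiers. The labels take $\Order(N\log L)$ bits, and
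the addresses take $L|X|\le N$ bits. A vertex may hold many tickets, but there are at most
$\sum_v|P_v|\le N$ tickets in total. Each takes $\Order(\log L+\log k)$ bits. The advice therefore has
$\Order(N\log L)=\Order(N\log\log\lambda)$ bits.

\paragraph*{The Algorithm}
Algorithm~\ref{alg:serve} is called on the root. To \emph{settle} a node $v$ means to remove the current
edges at $D_v$ and to add any perfect matching between $D_v$ and $M^*(D_v)$. The vertices involved are then
\emph{settled} and never change partners again. A $B$-vertex is \emph{visible from $v$} if it is unsettled
and is either non-exceptional or has its address in $T_v$. The algorithm can test visibility from the advice.
Its output for time $t$ is the matching it holds when it asks for the next vertex or terminates.

\begin{algorithm}[ht]
\begin{algorithmic}
 \IF{$v$ is internal}
  \STATE $\Serve(v0)$; \ settle $v$; \ $\Serve(v1)$
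 \ELSE
  \FOR{each arriving vertex $a\in W_v$}
   \STATE $j\gets$ the label of $a$
   \IF{$j<L$}
    \STATE $u\gets$ the ancestor of $v$ at depth $j$
    \STATE $C\gets$ the free neighbours of $a$ that are visible from $u$ and hold a ticket of depth $j$
    \STATE if $C\ne\emptyset$, match $a$ to the $b\in C$ with the smallest pair (category on that ticket, $b$)
   \ENDIF
  \ENDFOR
  \STATE settle $v$
 \ENDIF
\end{algorithmic}
\caption{$\Serve(v)$\label{alg:serve}}
\end{algorithm}

The advice does not name the sets $M^*(D_v)$, and a ticket does not name the node that issued it. The next
lemma shows that the algorithm nevertheless has the information it needs.

\begin{lemma}\label{lem:run}
In Algorithm~\ref{alg:serve}, the following hold.
\begin{enumerate}
 \item If $u$ is internal, every $a\in P_u$ receives the partner $R_u(a)$ on arrival (none if
 $R_u(a)=\bot$).
 \item When $v$ is to be settled, all of $D_v$ has arrived, the algorithm can compute $D_v$ and $M^*(D_v)$,
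 and no vertex of $M^*(D_v)$ is matched to a vertex outside $D_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction along the run. All item numbers in this proof refer to Lemma~\ref{lem:decomp}. The nodes are
settled in the in-order sequence. Item~3 therefore gives:
\begin{equation}\label{eq:star}
 \text{during $\Serve(v)$, every unsettled non-exceptional neighbour of $U_v$ lies in $M^*(U_v)$.}
\end{equation}

For the first claim, let $u$ have depth $j$. The vertex $a\in P_u$ has label $j$ and arrives during
$\Serve(u0)$, so the algorithm finds the correct node $u$.

Let $b$ be a neighbour of $a$ that is visible from $u$ and holds a ticket of depth $j$. Then
$M^*(b)\in W_u$. This follows from~\eqref{eq:star} if $b$ is non-exceptional, and from its address otherwise.
A node $w$ issues tickets only to vertices of $M^*(W_w)$, and the windows at depth $j$ are disjoint. So the
ticket is from $u$.

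Conversely, let $b$ hold a ticket from $u$, so that $b\in Q_u$. By item~4, $b$ is not yet settled. If it is
exceptional, its address is in $T_u$. Thus $b$ is visible from $u$. Suppose $b$ also holds a ticket from a
node $w\ne u$. By item~5, either $w$ is already settled or no vertex of $P_w$ has arrived. By induction, $b$
is therefore occupied exactly if $R_u$ matches it to an earlier vertex of $P_u$.

It follows that $C$ consists of the neighbours of $a$ that $R_u$ covers and does not match to earlier
vertices. The algorithm makes the same choice among them as $\Cat(c_u)$, which proves the first claim.

For the second claim, let $v$ have depth $j$. The group $D_v$ lies in $W_{v0}$ if $v$ is internal and in
$W_v$ if $v$ is a leaf, so it has arrived. It consists of the arrived vertices of $W_v$ with label $j$, and
$P_v$ is its non-exceptional part. Next,
\[
 M^*(P_v)=\{b\in\Gamma(P_v): b\text{ is unsettled, is non-exceptional and has label }j\}.
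\]
The inclusion from left to right is immediate. A vertex $b$ of the right-hand side has $M^*(b)\in W_v$
by~\eqref{eq:star}, and its label and its flag then place $M^*(b)$ in $P_v$. If $v$ is a leaf, the remaining
vertices of $M^*(D_v)$ are the exceptional ones with address $v$. So the algorithm can compute $M^*(D_v)$.

Finally, by induction, a vertex $b\in M^*(D_v)$ can have been matched outside $D_v$ only through a ticket
from some node $w\ne v$. Then $v\in T_{w1}$ by item~4. So $w$ has been settled, and this released $b$.
\end{proof}

\begin{lemma}\label{lem:piece}
Algorithm~\ref{alg:serve} handles every piece of size $N$ with $\Order(N\log\log\lambda)$ advice bits, and it
replaces each vertex at most once.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:run}, the algorithm is well defined and always holds a matching. After its arrival, a vertex
changes its partner only when its group is settled.

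An arrived vertex can be unmatched in an output for two reasons. It may lie in $P_v$ for an internal node $v$
and be missed by $R_v$. By Lemma~\ref{lem:cat}, there are at most $\sum_v|P_v|(1+\eta)^{-k}\le N/2^L$ such
vertices. Or it may lie in the group of an unsettled leaf $v$. Then $v$ is the current leaf and the last
vertex of $W_v$ has not arrived, so there are at most $|W_v|-1\le N/2^L$ such vertices. The total is at most
$2N/2^L\le N/(2\lambda)$.
\end{proof}

\begin{theorem}\label{thm:upper}
There is an $(\eps,1)$-algorithm for \textsc{MBM} that reads $\Order(n\log\log\lambda)$ advice bits and
replaces each vertex at most once. The algorithm and its oracle run in polynomial time.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:reduce} with a single colour, and Lemma~\ref{lem:piece} to every piece. Vertices that
are not essential stay unmatched. Each tree has $\Order(\lambda)=\Order(n)$ nodes. Minimizing~\eqref{eq:min}
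is a minimum cut computation, and settling a node is a matching computation.
\end{proof}

Settling a node may move many vertices at once. For $\eps=0$, the algorithm can be brought into the
usual form of one augmenting path per arrival.

\begin{corollary}\label{cor:paths}
With $\Order(n\log\log n)$ advice bits, a maximum matching can be maintained by applying at most one
augmenting path per arrival, such that every $A$-vertex is an inner vertex of at most one of the paths.
\end{corollary}

\begin{proof}
Simulate the algorithm of Theorem~\ref{thm:upper} with $\eps=0$. On the side $A$, its output $M_t$ covers
exactly the essential vertices up to $t$. We maintain a matching $M'$ that covers the same $A$-vertices. When
an essential vertex $t$ arrives, its component in $M'\triangle M_t$ is an augmenting path for $M'$, and we
apply it. This gives every $A$-vertex on the path its partner in $M_t$. So a vertex only ever moves from an
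earlier simulated partner to its current one, and its simulated partner changes at most once.
\end{proof}

\section{$\Omega(n\log\log\lambda)$ Advice Lower Bound}\label{sec:lower}

\paragraph*{Construction of the Gadget}
Let $r\ge1$ be an integer and let $K=2^r$. The procedure $\Fill(Z,i)$ takes a nonempty set $Z$ of
$B$-vertices whose size is a multiple of $K^i$. It releases a sequence of $A$-vertices that depends on some
\emph{hidden bits}. If $i=0$, it releases for each $b\in Z$ a vertex adjacent only to $b$. If $i\ge1$, it does
the following.
\begin{enumerate}
 \item Split $Z$, in order of identifiers, into sets of size $K$. For each set release a \emph{selector},
 which is a vertex adjacent to exactly this set. The set is the initial \emph{range} of the selector.
 \item Run \emph{rounds} $s=1,\dots,r$. In round $s$, split the range of each of these selectors into its
 lower and its upper half. A fresh hidden bit for each selector decides which half becomes its new range. Let
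 $Z_s$ be the union of the discarded halves, and call $\Fill(Z_s,i-1)$.
\end{enumerate}
The recursive calls are valid, since $|Z_s|=|Z|/2^s$ is a positive multiple of $K^{i-1}$. The positions in the
sequence at which selectors appear and at which rounds begin and end do not depend on the hidden bits.

\begin{lemma}\label{lem:fill}
$\Fill(Z,i)$ releases exactly $|Z|$ vertices. All their neighbours are in $Z$, and they have a perfect
matching onto $Z$. Exactly $(1-1/K)^i|Z|$ of them are not selectors.
\end{lemma}

\begin{proof}
This is clear for $i=0$. For $i\ge1$, each of the $|Z|/K$ selectors of step~1 ends with a range of one
vertex, to which we match it. The sets $Z_1,\dots,Z_r$ partition the other $(1-1/K)|Z|$ vertices of $Z$, and
induction applies to each of them.
\end{proof}

\begin{lemma}\label{lem:forced}
Let $a$ be a selector, and let $0\le s\le r$. Consider the vertices released up to the end of round $s$ of
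the call that released $a$, or up to the end of its step~1 if $s=0$. Every matching that covers these vertices
matches $a$ into the range that it has at this point.
\end{lemma}

\begin{proof}
The calls on $Z_1,\dots,Z_s$ are complete. By Lemma~\ref{lem:fill}, the vertices they released occupy all of
$Z_1\cup\dots\cup Z_s$. The neighbours of $a$ outside this set form its range.
\end{proof}

\paragraph*{Lower Bound Proof}
The partner of a selector at the start of a round is thus a guess of its next hidden bit, and a wrong guess
costs a replacement. To cover $\eps>0$, we run many copies of the gadget side by side.

\begin{theorem}\label{thm:lower}
Fix $0<\alpha<\frac12$. If $\rho\le\alpha\log\log\lambda$, then
\[
 \adv(n,\eps,\rho)\ \ge\ (1-H(\alpha)-o(1))\,n\log\log\lambda .
\]
\end{theorem}

\begin{proof}
Let $r$ be the largest integer with $2^{r^22^r}\le\lambda^{1/3}$, so that $r=(1-o(1))\log\log\lambda$. Put
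\[
 K=2^r,\qquad d=rK,\qquad N=K^d\le\lambda^{1/3},\qquad q=\lfloor n/N\rfloor .
\]
The input consists of $q$ disjoint copies of $\Fill(Z,d)$ with $|Z|=N$, each with its own hidden bits. They are
presented in $N$ \emph{sweeps}, where sweep $j$ contains the $j$th vertex of every copy. The last $n-qN$
vertices are isolated. Since $(1-1/K)^d\le e^{-r}$, Lemma~\ref{lem:fill} shows that the number of hidden bits
is
\[
 \ell=qN\bigl(1-(1-1/K)^d\bigr)\,r=(1-o(1))\,n\log\log\lambda .
\]
We index a hidden bit by its copy, the position of its selector, and its round. The inputs then correspond to
the strings $x\in\{0,1\}^\ell$.

\emph{Guesses.} The \emph{time} of a hidden bit is the number of the last sweep before its round begins. Given
an algorithm, its \emph{guess} for the bit is ``upper'' if, at the end of that sweep, the selector is matched
into the upper half of its range, and ``lower'' otherwise. The \emph{error vector} in $\{0,1\}^\ell$ marks the
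wrong guesses.

For a fixed advice string, different strings $x$ have different error vectors. To see this, note that the
first $j$ sweeps and the ranges used for the guesses at time $j$ depend only on bits of time less than $j$.
Given two different strings, take a bit of least time on which they differ. The algorithm makes the same guess
for this bit on both inputs, so it is wrong on exactly one of them.

\emph{Few guesses are wrong.} Now run an $(\eps,\rho)$-algorithm with the advice intended for $x$. Call a copy
\emph{spoiled} if one of its arrived vertices is unmatched at the end of some sweep. By Lemma~\ref{lem:fill},
all arrived vertices can be matched, so at most $\eps qN$ of them are unmatched at the end of each sweep. As
$\eps\le1/\lambda$, the number of spoiled copies is at most $\eps qN^2\le q\lambda^{-1/3}$.

Consider a wrong guess in a copy that is not spoiled. By Lemma~\ref{lem:forced}, the selector is matched into
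its range before the round, and hence into the half that is about to be discarded. By the same lemma, it is
matched into the other half after the round. So it is replaced during the round. The rounds of one selector are
disjoint in time, and thus no replacement is counted twice. The number of wrong guesses is therefore at most
\[
 \rho n+\lambda^{-1/3}\ell\ \le\ (\alpha+o(1))\,\ell .
\]

\emph{Counting.} At most $2^{(H(\alpha)+o(1))\ell}$ vectors have so few ones. Hence one advice string serves at
most this many of the $2^\ell$ inputs, and the algorithm reads at least $(1-H(\alpha)-o(1))\ell$ bits.
\end{proof}

The hard inputs are sparse: every $A$-vertex has degree at most $K\le\log\lambda$. The bound also holds for a
randomized algorithm with advice that always meets the approximation guarantee and makes at most $\rho n$
replacements in expectation. By Markov's inequality and averaging, some outcome of its coins gives at most
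$(\rho+1)n$ replacements on a $1/(\rho+1)$ fraction of the inputs. Counting only these inputs loses
$\log(\rho+1)$ bits.

Theorem~\ref{thm:upper}, together with Theorem~\ref{thm:lower} for $\alpha=\frac14$, gives the following.

\begin{corollary}
The least worst-case sum of advice bits and replacements with which a maximum matching can be maintained is
$\Theta(n\log\log n)$.
\end{corollary}

\section{Fewer Than One Replacement per Vertex}\label{sec:few}

If $\rho<1$, a $(1-\rho)$ fraction of the vertices must keep their first partner. We show that each of them
costs about $\log\lambda$ bits. The lower bound uses the triangular graphs of~\cite{kvv90}, which are the
standard hard inputs for $\rho=0$; compare~\cite{m14,dkr16,c26}.

\begin{theorem}\label{thm:few}
For $0\le\rho\le1$, we have $\adv(n,\eps,\rho)=(1-\rho)\,n\log\lambda\pm\Order(n\log\log\lambda)$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let there be $n'$ essential vertices. Colour $\lfloor\rho n'\rfloor$ of them red and the
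others blue, and apply Lemma~\ref{lem:reduce}. The red pieces are handled by Lemma~\ref{lem:piece}, with at most
$\rho n$ replacements and $\Order(n\log\log\lambda)$ bits. For a blue piece of size $N$, use
Lemma~\ref{lem:cat} with $\eta=0$ and $k=\lceil2\lambda\rceil$. The resulting \Cat{} algorithm makes no
replacements and leaves at most $N/(k+1)$ vertices unmatched, so it handles the piece. Its categories take
$\log\lambda+\Order(1)$ bits for each of at most $(1-\rho)n+1$ vertices.

\emph{Lower bound.} Let $N=\lfloor\lambda/\log\lambda\rfloor$ and $q=\lfloor n/N\rfloor$. We present $q$ disjoint
triangular graphs one after another, followed by isolated vertices. Each has $N$ offline vertices, placed in an
independent uniformly random order $b_1,\dots,b_N$. Its $i$th online vertex is adjacent to $b_i,\dots,b_N$. Its
only perfect matching gives this vertex the partner $b_i$. Call the vertex \emph{lucky} if it receives $b_i$ on
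arrival.

In the final output of an $(\eps,\rho)$-algorithm, at most $\eps qN\le q/\log\lambda$ of the graphs are not
perfectly matched. Since $qN\ge(1-1/\log\lambda)n$, the other graphs contain at least $(1-2/\log\lambda)n$ online
vertices. Each of these is lucky or is replaced. So on every input at least
\[
 g=\lceil(1-\rho-2/\log\lambda)\,n\rceil
\]
vertices are lucky. We may assume $g\ge n/\log\lambda$, since otherwise $(1-\rho)\,n\log\lambda\le3n$ and there is
nothing to prove.

Fix an advice string. Given the input up to and including a vertex of degree $\delta\ge1$, that vertex is lucky
with probability at most $1/\delta$. The same prefix determines which earlier vertices are lucky. Each degree in
$[N]$ occurs $q$ times, so in any set of $g$ non-isolated online vertices, the $i$th smallest degree is at least
$i/q$. All vertices of such a set are therefore lucky with probability at most $q^g/g!\le(eq/g)^g$.

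If the algorithm reads at most $\beta$ bits, a union bound over the advice strings and the sets gives
$1\le2^{\beta}\,2^n(eq/g)^g$. As $g/q\ge N/\log\lambda\ge\lambda/(2\log^2\lambda)$, we conclude that
\[
 \beta\ \ge\ g\log\frac{g}{eq}-n\ \ge\ (1-\rho)\,n\log\lambda-\Order(n\log\log\lambda). \qedhere
\]
\end{proof}

\end{document}
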